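\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\del}{\partial}
\newcommand{\br}[2]{[{#1}\,{}_\lambda\,{#2}]}
\newcommand{\W}{{\cal W}}
\newcommand{\cG}{{\cal G}}
\newcommand{\Gh}{\hat G}
\newcommand{\Th}{\hat T}
\newcommand{\Sh}{\hat S}
\newcommand{\mh}{\hat m}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\hf}{\tfrac12}
\newcommand{\non}{\nonumber}

\title{Superstrings from Hamiltonian Reduction for All $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The BRST algebras of the non-critical $N=1$ and $N=2$ strings are known to come
from the quantum Hamiltonian reductions of $osp(3|2)$ and $osp(4|2)$. We
establish the corresponding statement for $osp(N+2|2)$, for every $N$ and every
non-critical level. We give the string realization of the reduced algebra in
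closed form and show that it is unique. After free fermions and an $so(N)$
current algebra are adjoined, an explicit similarity transformation turns two
supercurrents into the anti-ghost and the BRST current of the non-linear $SO(N)$
superstring. The construction extends to the whole series $osp(N+2|2n+2)$.
\end{abstract}

\section{Introduction}

A non-critical string has more world-sheet symmetry than it gauges. Once a total
derivative is added to the BRST current, this current and the anti-ghost generate
a twisted $N=2$ superconformal algebra \cite{gs,blnw}, with
\begin{equation}
Q=\oint\frac{dz}{2\pi i}\,G^+=\oint\frac{dz}{2\pi i}\,(cT+\dots),\qquad G^-=b .
\end{equation}
Boresch, Landsteiner, Lerche and Sevrin \cite{blls} proposed that for a string
with $N$ supersymmetries this structure comes from the quantum Hamiltonian
reduction of $osp(N+2|2)$. They showed it for $N=1$ and $N=2$. For general $N$
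they gave the gauged WZW action, and left the string interpretation as an
expectation. The topological string was treated in \cite{lls}. Ragoucy, Sevrin
and Sorba \cite{rss} then classified the embeddings of $s\ell(2|1)$, and set up
the string-type reduction for those with vanishing $U(1)$ charges. These form one
linear and one orthosymplectic series. To our knowledge, the BRST current has not
been extracted from the orthosymplectic series beyond $N=2$.

The difficulty is that for $N\ge3$ the gauge algebra is the non-linear $SO(N)$
superconformal algebra of Knizhnik and Bershadsky \cite{kb}. Even its critical
BRST operator has in general terms with seven ghosts \cite{ssn,ks}. Moreover, the
reduced algebra can no longer be turned into the linear $N=3$ or $N=4$ algebra,
on which the computations of \cite{blls} rely.

In this paper we solve the problem for all $N$. Let $\W_N(t)$ denote the $SO(N)$
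algebra, where $t\neq0$ is the shifted level. The reduction of $osp(N+2|2)$ at
level $\kappa$ is $\W_{N+2}(t)$, with $t=N-2-2\kappa$. We will prove the
following for every $N\ge0$ and $t\ne0$.
\begin{enumerate}
\item $\W_{N+2}(t)$ embeds into the product of a matter algebra $\W_N(t)$, one
boson, a $b,c$ system and $N$ $\beta,\gamma$ systems. Any realization with the
same ghost structure is similar to one of this form.
\item With $N^2$ free fermions and one $so(N)$ current algebra adjoined,
$\W_{N+2}(t)$ contains a twisted $N=2$ algebra with central charge
$3t+\frac32(N-1)(N-2)$.
\item An explicit similarity transformation maps its two supercurrents to $b$ and
to the BRST current of $\W_N(t)$ matter coupled to $\W_N(-t)$ Liouville
supergravity. The BRST operator is given in (\ref{Q}), and depends on the
Liouville fields only through their superconformal currents.
\end{enumerate}

The three statements are derived in sections 2, 3 and 4. In section 5 we extend
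them to the rest of the orthosymplectic series. Our conventions, and the known
facts about $\W_N(t)$ that we use, are collected in the appendix.

\section{The Reduction of $osp(N+2|2)$ in String Variables}

The generators of $\W_{N+2}(t)$ will be called $\Th,\Gh^\mu,K^{\mu\nu}$. Here
$\mu\in\{1,\dots,N,+,-\}$, and the metric has $\delta^{+-}=1$,
$\delta^{\pm\pm}=0$. The generators of the matter algebra $\W_N(t)$ are
$T,G^i,J^{ij}$. The constants in (\ref{KB}) for the two algebras are
\begin{equation}
S=t-N+3,\quad m=2t-N+2,\qquad\quad \Sh=S-2,\quad \mh=m-2 .
\end{equation}
The gradation of \cite{blls} singles out the current $H=K^{+-}$, whose charge
becomes the ghost number. By weight we mean the weight with respect to the
twisted stress tensor. The ghosts of the string have the following quantum
numbers, where $\xi,\eta$ will enter only in section 3:
\begin{center}
\begin{tabular}{|c||c|c|c||c|c|c|}\hline
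 &$c$&$\gamma^i$&$\xi^a$&$\eta^a$&$\beta^i$&$b$\\ \hline
weight&$-1$&$-1/2$&$0$&$1$&$3/2$&$2$\\ \hline
ghost number&$1$&$1$&$1$&$-1$&$-1$&$-1$\\ \hline
\end{tabular}
\end{center}

Instead of solving the descent equations of the reduction, we construct the
realization directly and then show that it is unique. Let $p$ be a current with
$\br pp=t\lambda$, and put
\begin{gather}
A^{ij}=J^{ij}+\delta^{ij}p,\qquad M^{ij}=\gamma^i\beta^j-\gamma^j\beta^i,
\qquad E=c\,\del c,\non\\
L=2tT-\hf\tr J^2+p^2-(S-1)\del p .
\end{gather}
For the bosonic generators we take
\begin{align}
K^{i-}&=\beta^i,\qquad K^{ij}=J^{ij}+M^{ij},\qquad H=p+cb+\gamma\beta,\non\\
K^{+i}&\equiv\Gamma^i=\Gamma_0^i+cG^i-\tfrac m2E\beta^i,\non\\
\Gamma_0^i&=-A^{ij}\gamma^j-\gamma^i(cb+\gamma\beta)+\hf\gamma^2\beta^i
 +\Sh\,\del\gamma^i,\non\\
\Th&=T+\tfrac1{2t}\big(p^2+(N-2)\del p\big)+\tfrac32\del c\,b+\hf c\,\del b
 +\beta\del\gamma .\label{bos}
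\end{align}
The field $\Gamma_0^i$ is the usual Wakimoto current \cite{wak} for the
sub-algebra $so(N)\oplus u(1)$. For the supercurrents we take
\begin{align}
\Gh^-&=b-\hf c\beta^2,\qquad \Gh^i=B^i-\gamma^i\Gh^-,\qquad
\Gh^+=B^++\gamma^iB^i-\hf\gamma^2\Gh^-,\non\\
B^i&=G^i+cA^{ij}\beta^j-(S-1)\,c\,\del\beta^i-(m-1)\,\del c\,\beta^i,\non\\
B^+&=cL-\mh\,\del c\,p+\big(2t-\tfrac N2\big)Eb
 +\big(\hf\Sh\mh-\tfrac N4\big)\del^2c .\label{fer}
\end{align}

The verification is short because the bracket with $\beta^k$ is a derivative,
\begin{equation}
\br{\beta^k}{X}=\sum_n\lambda^n\,\frac{\del X}{\del(\del^n\gamma^k)} .
\end{equation}
One reads off that all brackets with $K^{k-}$ are correct. Now let $\Delta$ be
the difference between the actual and the required bracket of two generators. If
the brackets of lower total ghost number are correct, the Jacobi identity shows
that $\Delta$ commutes with every $\beta^k$. (For the quadratic term in
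$\Gh\Gh$ this uses the brackets among the currents, which we treat first.) Then
$\Delta$ does not contain $\gamma$. By induction, \emph{it suffices to check each
bracket at $\gamma=0$}. We write $\doteq$ for equality after $\gamma$ and its
derivatives have been set to zero in the Wick ordered result.

We begin with the bosonic generators. The levels of $K^{ij}$ and $H$ are $S-2$
and $t+1-N$, and both equal $\Sh$. These currents are primary for $\Th$, since
the only possible third order pole, the one with $H$, is $-(N-2)-2+N=0$. The
central charge of $\Th$ is
\begin{equation}
C_N+1-\frac{3(N-2)^2}{t}-11+2N=C_{N+2}.
\end{equation}
An anomalous term in the bracket of $K^{ij}$, $H$ or $\Th$ with $\Gamma^k$ would
have ghost number one and negative half-odd weight. There is no such field
without $\gamma$. In $\br{\Gamma^i}{\Gamma^j}$ the only contributions at
$\gamma=0$ come from
\begin{align}
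\br{cG^i}{cG^j}&=m\big(J^{ij}+S\delta^{ij}(\lambda+\hf\del)\big)E,\non\\
\br{\Gamma_0^i}{E\beta^j}&\doteq\big(A^{ij}+\delta^{ij}(S\lambda+\hf\del)\big)E,
\non\\
\br{E\beta^i}{\Gamma_0^j}&\doteq
\big(-A^{ji}+\delta^{ij}(S\lambda+S\del-\hf\del)\big)E .\label{GamGam}
\end{align}
The last two lines enter with the factor $-m/2$ and cancel the first. Thus the
$K^{\mu\nu}$ form an $so(N+2)$ current algebra at level $\Sh$.

Next we show that the $\Gh^\mu$ are primary and form a vector. The field $\Gh^-$
clearly has the correct brackets with $K^{ij}$, $H$ and $\Th$. Furthermore,
\begin{align}
\br{\Gamma^i}{b}&\doteq-G^i+\tfrac m2\big(2\del c\,\beta^i+c\,\del\beta^i
 +\lambda c\beta^i\big),\non\\
\br{\Gamma^i}{c\beta^2}&\doteq2cA^{ij}\beta^j+2\del c\,\beta^i
 +(N-2)c\,\del\beta^i+m\lambda c\beta^i .\label{Gamb}
\end{align}
Hence $\br{\Gamma^i}{\Gh^-}=-\Gh^i$. So $\Gh^-$ is annihilated by the positive
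modes of all bosonic generators, and so is every field obtained from it by zero
modes of currents. It remains to compute the action of $\Gamma^i_{(0)}$. Its
three terms give
\begin{align}
(cG^i)_{(0)}\Gh^j&\doteq c\,G^i_{(0)}G^j+m\,\del c\,J^{ij}
 +\hf Sm\,\delta^{ij}\del^2c,\non\\
-\tfrac m2(E\beta^i)_{(0)}\Gh^j&\doteq
 \tfrac m2\delta^{ij}\big(Eb-\tfrac32\del^2c\big),\non\\
(\Gamma_0^i)_{(0)}\Gh^j&\doteq c\big(A^{ik}\circ A^{jk}-(S-1)\del A^{ij}\big)
 +\del c\big(A^{ji}-(m-1)A^{ij}\big)\non\\
&\quad+\delta^{ij}\big((m-S)Eb-\hf(S+m-2)\del^2c\big).\label{GamG}
\end{align}
Since $A^{ik}\circ A^{jk}=\delta^{ij}p^2-(J^2)^{ij}-\hf(N-2)\del J^{ij}$, the sum
is $\delta^{ij}B^+$. Therefore $\Gamma^i_{(0)}\Gh^j=\delta^{ij}\Gh^+$. Finally,
$\Gamma^i_{(0)}\Gh^+$ has ghost number two, weight $1/2$ and no $\gamma$, so it
is a multiple of $EG^i$. The terms $cL$, $Eb$ and $\gamma G$ of $\Gh^+$
contribute to the coefficient, which is
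\begin{equation}
(3t-N+1)-\big(2t-\tfrac N2\big)-\tfrac m2=0 .
\end{equation}

By $so(N+2)$ covariance, the brackets of two supercurrents follow from those with
$\Gh^-$. We find
\begin{align}
\br{\Gh^-}{\Gh^-}&=-\beta^2,\non\\
\br{\Gh^-}{\Gh^i}&\doteq(A^{ij}+\delta^{ij}cb)\beta^j-\Sh\,\del\beta^i
 -\mh\lambda\beta^i,\non\\
\br{b}{\Gh^+}&\doteq L-\mh\lambda p+\big(2t-\tfrac N2\big)(\del c\,b-\lambda cb)
 +\big(\hf\Sh\mh-\tfrac N4\big)\lambda^2,\non\\
\br{-\hf c\beta^2}{\Gh^+}&\doteq
 \tfrac N2\big(\del c\,b+\lambda cb+\hf\lambda^2\big)-\beta^i\circ\Gamma^i .
\label{GG}
\end{align}
The quadratic terms required by (\ref{KB}) are
\begin{gather}
(K^2)^{--}=-\beta^2,\qquad
(K^2)^{-i}\doteq(A^{ij}+\delta^{ij}cb)\beta^j+\hf(N-2)\del\beta^i,\non\\
(K^2)^{-+}-\hf\tr K^2=-\hf K^{ij}\circ K^{ji}-\beta^i\circ\Gamma^i
 -\tfrac N2\del H .\label{KK}
\end{gather}
With $\mh+N=2t$ one sees that (\ref{GG}) agrees with (\ref{KB}). This proves that
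(\ref{bos}) and (\ref{fer}) realize $\W_{N+2}(t)$.

The realization is faithful. To see this, filter both algebras by the number of
derivatives. The associated graded algebras are supercommutative \cite{li}, and
are free on the generators and their derivatives. It is therefore enough that the
derivative-free parts of (\ref{bos}) and (\ref{fer}), together with all their
derivatives, be algebraically independent. This holds if their Jacobian is
invertible at one point. Where the ghosts and the $G^i$ vanish, the Jacobian is
block triangular. Its diagonal blocks are unit matrices, except for
$\del\Gamma/\del\gamma=-A$ and $\del\Gh^+/\del c=L$. It is thus invertible for
generic $J,p,T$.

The computation can also be reversed, and this shows that the reduction determines
the gauge algebra of the string. Consider any realization of $\W_{N+2}(t)$ by
$b,c,\beta,\gamma$ and an operator algebra ${\cal A}$. We assume that ${\cal A}$
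is neutral under $H$, and that its fields other than the identity have weights in
$\{\frac12,1,\frac32,\dots\}$. We further assume the ghost structure that the
graded reduction produces in the examples of \cite{blls}:
\begin{itemize}
\item $K^{i-}=\beta^i$;
\item $K^{ij}$, $H$ and $\Th$ are the ghost bilinears in (\ref{bos}) plus fields
of ${\cal A}$;
\item $b$ occurs in $\Gh^-$ with non-zero coefficient.
\end{itemize}
Then (\ref{bos}) defines fields $J,p,T$ in ${\cal A}$, which have the same
brackets as before. After a rescaling of $b$ and $c$, weight and ghost number
allow only $\Gh^-=b+\chi^i\beta^i+y^{ij}c\beta^i\beta^j$, with
$\chi^i\in{\cal A}$ and constant $y^{ij}$. The fields $K^{ij},H,\Th$ conserve the
number of $c$'s minus the number of $b$'s, so each of these three terms
transforms under them as $\Gh^-$ does. The exponential of the zero mode of
$c\chi^i\beta^i$ therefore fixes $\beta^i,K^{ij},H,\Th$. It removes the term
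$\chi^i\beta^i$, and then $\br{\Gh^-}{\Gh^-}=-\beta^2$ forces
$\Gh^-=b-\hf c\beta^2$.

Now $\Gamma^i-\Gamma_0^i$ commutes with $\beta$, so it equals
$cG^i+\del c\,\tilde\chi^i+\tilde y^{ij}E\beta^j$ for some
$G^i,\tilde\chi^i\in{\cal A}$. As in (\ref{Gamb}), the condition
$\Gamma^i_{(1)}\Gh^-=0$ gives $\tilde\chi^i=0$ and
$\tilde y^{ij}=-\frac m2\delta^{ij}$. Since $cG^i$ transforms under
$K^{ij},H,\Th$ as $\Gamma^i$ does, $G^i$ is a primary vector that commutes with
$p$. By (\ref{GamGam}), the second and third order poles of $G^iG^j$ are those of
(\ref{KB}). Suppose that the first order pole deviates from (\ref{KB}) by
$\epsilon^{ij}$. Then (\ref{GamG}) requires $\epsilon^{ij}=\delta^{ij}\epsilon$
and adds $c\epsilon$ to $\Gh^+$, and (\ref{GG}) requires $\epsilon=0$. Hence
$T,G^i,J^{ij}$ obey $\W_N(t)$, and the realization is similar to (\ref{bos}),
(\ref{fer}).

\section{The $N=2$ Sub-Algebra}

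We will use a criterion from \cite{fig,getz}. Suppose that two fermionic fields
obey
\begin{equation}
\br{\cG^\pm}{\cG^\pm}=0,\qquad
\br{\cG^+}{\cG^-}={\cal T}+\lambda U+\hf\hat c\lambda^2,\qquad
\br{U}{\cG^\pm}=\pm\cG^\pm,\label{crit}
\end{equation}
with a constant $\hat c$. Then $\cG^\pm,U,{\cal T}$ form a twisted $N=2$ algebra
with central charge $3\hat c$.

For $N>0$ the fields $\Gh^\pm$ are not nilpotent. We therefore adjoin to
$\W_{N+2}(t)$ fermions $\rho^i$, fermions $\eta^a,\xi^a$ in the adjoint
representation, and $so(N)$ currents $I^a$ at level $-q$, where $q=t+N-2$. We
call the resulting algebra ${\cal H}$. For $N=1$ we have added one fermion, and
for $N=2$ four fermions and a $U(1)$ current, just as in \cite{blls}. The $N=2$
algebra will be a sum of two commuting parts.

The first part is modelled on the inverse of fermion decoupling \cite{gosw} and
on the cosets of \cite{kasu}. Put
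\begin{equation}
\cG_1^+=\tfrac1{2t}\big(\Gh^+-\rho\Gamma\big),\qquad \cG_1^-=\Gh^--\rho\beta,
\qquad F^{ij}=K^{ij}+\Psi^{ij},\qquad \Psi^{ij}=\rho^i\rho^j .
\end{equation}
Both $\cG_1^\pm$ have regular products with themselves, since the contraction of
two $\rho$'s cancels $(K^2)^{++}=-\Gamma^i\circ\Gamma^i$ and
$(K^2)^{--}=-\beta^2$. In the mixed bracket the cross terms $\pm\rho^i\Gh^i$
cancel, and
\begin{align}
\br{\rho\Gamma}{\rho\beta}&=\beta^i\circ\Gamma^i+N(\lambda+\del)H
 +\Psi^{ij}K^{ij}+\Sh\,\del\rho\,\rho+\hf N\Sh\lambda^2,\non\\
\tr F^2&=K^{ij}\circ K^{ji}-2\Psi^{ij}K^{ij}+2(N-1)\del\rho\,\rho .
\end{align}
Adding $\br{\Gh^+}{\Gh^-}$ and using (\ref{KK}), we obtain (\ref{crit}) with
\begin{equation}
{\cal T}_1=\Th+\hf\del H+\hf\del\rho\,\rho-\tfrac1{4t}\tr F^2,\qquad U_1=H,
\qquad\hat c_1=\Sh .
\end{equation}
The fields $\cG_1^\pm$ are singlets made of primary fields of $K^{ij}$ and
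$\Psi^{ij}$, so they commute with the currents $F^{ij}$.

The second part is built from $F,I,\eta,\xi$. The levels of $F$ and $I$ are
$\pm t-(N-2)$, so these are the fields of an $so(N)/so(N)$ model. Define
\begin{equation}
j=\xi^a(F+I)^a-\hf f^{abc}\xi^a\xi^b\eta^c,\qquad X=\eta^a(F-I)^a,\qquad
\Phi=\tfrac13f^{abc}\eta^a\eta^b\eta^c ,
\end{equation}
and let $d=j_{(0)}$. The total currents ${\cal J}^a=d\eta^a$ have level zero and
commute with $j$, and $\br{{\cal J}^a}{X}=2t\lambda\eta^a$. One has the standard
relations \cite{getz}
\begin{gather}
\br jj=0,\qquad
\br jX=2t\big({\cal T}_2+\lambda\xi^a\eta^a+\hf\hat c_2\lambda^2\big),\qquad
\br XX=d\Phi,\non\\
{\cal T}_2=\tfrac1{4t}(\tr F^2-\tr I^2)+\del\xi^a\eta^a,\qquad
\hat c_2=\hf N(N-1).
\end{gather}
The first two can be checked at $\xi=0$, with $\eta$ in the role that $\beta$ had
in section 2. Both sides of the third are equal to
$f^{abc}\eta^a\eta^b(F+I)^c-2(N-2)\del\eta^a\eta^a$.

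For $N\ge3$ we meet an obstruction that is absent in \cite{blls}: $X$ is not
nilpotent. It is removed by Getzler's Manin triple construction \cite{getz},
which we derive here in the form that we need. Let $r^{ab}$ be the antisymmetric
matrix that acts as $+1$, $0$, $-1$ on the positive root spaces, the Cartan
sub-algebra and the negative root spaces. Put
\begin{equation}
r=\hf r^{ab}\eta^a\eta^b,\qquad \cG_2^+=\tfrac1{2t}\,j,\qquad \cG_2^-=X+dr .
\end{equation}
Applying $d$ to $\br Xr=0$ gives $\br{X}{dr}=2t(\del+2\lambda)r$. By
skew-symmetry this cancels against $\br{dr}{X}$. A single contraction gives
\begin{equation}
\br{r}{dr}=f^{abc}\,r^{aa'}r^{bb'}\,\eta^{a'}\eta^{b'}\eta^c=-\Phi .\label{YB}
\end{equation}
The last step is the modified classical Yang--Baxter equation. It holds because
the signs $s_k\in\{0,\pm1\}$ of three weights that add up to zero, and are not
all zero, satisfy $s_1s_2+s_2s_3+s_3s_1=-1$. Thus $\br{dr}{dr}=-d\Phi$, and
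$\br{\cG_2^-}{\cG_2^-}=0$.

Next, $\br jr=dr+\lambda w^a\eta^a$ with $w^c=\hf f^{abc}r^{ab}$. The Cartan
sub-algebra leaves $r$ invariant. Hence $w$ lies in it, and $w^a{\cal J}^a$
commutes with $r$ and $dr$. Using $d(\xi^a\eta^a)=-j$ we get
\begin{equation}
\br{j}{dr}=-\lambda w^a{\cal J}^a,\qquad
\br{\xi^a\eta^a}{dr}=-dr+\lambda w^a\eta^a .
\end{equation}
The first equation gives $U_2=\xi^a\eta^a-\frac1{2t}w^a{\cal J}^a$. The second
shows that the terms $\lambda w^a\eta^a$ cancel in $\br{U_2}{\cG_2^-}$. So
$\cG_2^\pm$ satisfy (\ref{crit}) as well.

Altogether, $\cG^\pm=\cG_1^\pm+\cG_2^\pm$ generate a twisted $N=2$ sub-algebra of
${\cal H}$, with
\begin{equation}
{\cal T}={\cal T}_1+{\cal T}_2,\qquad U=H+U_2,\qquad
\hat c=t+\hf(N-1)(N-2).\label{N2}
\end{equation}

\section{$SO(N)$ Superstring}

We now insert the realization of section 2. The fields $p,\rho,I$ make up the
Liouville system (\ref{Liou}), with currents $T_l,G_l,J_l$. The terms $\tr F^2$
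cancel in ${\cal T}$, which becomes the total stress tensor of the string:
\begin{equation}
{\cal T}=T'+2\del c\,b+c\,\del b,\qquad
T'=T+T_l+\tfrac32\beta\del\gamma+\hf\del\beta\,\gamma+\del\xi^a\eta^a .
\end{equation}
However, $\cG^-$ is not yet the anti-ghost. Rather,
\begin{equation}
\cG^-=b+Z-\hf c\beta^2,\qquad Z=X+dr-\rho\beta .
\end{equation}
As in \cite{blls}, this is cured by a similarity transformation. With
$\theta^j=\gamma^i\eta^{ij}$ we define
\begin{equation}
R_1=cZ,\qquad R_2=\hf\gamma^2r,\qquad R_3=\rho^j\theta^j,\qquad
D_k=(R_k)_{(0)},\qquad\sigma=e^{D_3}e^{D_2}e^{D_1}.
\end{equation}
The exponentials terminate. Indeed, weight plus $\frac23$ times ghost number is
positive for all generators and their derivatives, except for the fermion $c$.
The fields of given weight and ghost number therefore span a finite-dimensional
space. On it, $D_1$ raises the $b,c$ charge, and $D_2,D_3$ raise the
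$\beta,\gamma$ charge. Thus $\sigma$ is an automorphism of the operator algebra.
Each $R_k$ is primary of weight one and commutes with $U$, so $\sigma$ fixes
${\cal T}$ and $U$.

From $\br ZZ=\beta^2$ we have $D_1b=-Z$, $D_1Z=c\beta^2$ and $D_1(c\beta^2)=0$.
Hence $e^{D_1}\cG^-=b$, and so
\begin{equation}
\sigma(\cG^-)=b .
\end{equation}
The bracket of $b$ with $\sigma(\cG^+)$ is now known from (\ref{crit}), and this
determines the dependence of $\sigma(\cG^+)$ on $c$:
\begin{equation}
\sigma(\cG^+)=cT'+c\,\del c\,b-\del\big(c\,(U-cb)\big)+\hf\hat c\,\del^2c
+(\hbox{terms without }c).\label{cdep}
\end{equation}

It remains to find the terms without $c$. We write $\simeq$ for equality up to
total derivatives. The only term of negative $b,c$ charge in $2t\,\cG^+$ is
$-\hf\gamma^2b$. The part of $2t\,e^{D_1}\cG^+$ without $c$ is therefore
$-\hf\gamma^2b+\Omega$, where
\begin{equation}
\Omega=j+\gamma G-\rho\Gamma_0\big|_{c=0}+\hf Z\circ\gamma^2
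\ \simeq\ j+\hf\gamma^2\circ dr+\Lambda-Y+V .
\end{equation}
Here we have used $(\rho\beta)\circ\gamma^2=\gamma^2\rho\beta+2\gamma\del\rho$,
and introduced
\begin{align}
\Lambda&=\gamma(G+G_l),\non\\
Y&=\gamma(J+I+M)\rho+2(N-1)\gamma\del\rho,\non\\
V&=\hf X\circ\gamma^2=\hf\gamma^2\big(\eta^a(J+\Psi-I)^a-\beta\theta\big)
 +\theta\del\gamma .
\end{align}

The second transformation removes the dependence on $r$. The field $\gamma^2$
commutes with $j,\Lambda,Y,V$, and $D_2$ annihilates $\Lambda,Y,V$. Furthermore
$D_2j\simeq-dR_2=-\hf\gamma^2\circ dr$, and (\ref{YB}) gives
$D_2(\gamma^2\circ dr)=-\hf(\gamma^2)^2\Phi$. Thus
\begin{equation}
e^{D_2}\Omega\simeq j+\Lambda-Y+V-\tfrac18(\gamma^2)^2\Phi .
\end{equation}

The third transformation removes the explicit Liouville fermions. Since $R_3$
commutes with $\eta^a$ and ${\cal J}^a$, the field $dR_3$ commutes with $\eta^a$
and can be computed at $\xi=0$. This yields
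\begin{equation}
D_3j\simeq-dR_3=(J+I+M+\Psi)^{ij}\circ(\gamma^i\rho^j)\simeq Y .
\end{equation}
On the other terms $D_3$ acts by $D_3\rho^i=-\theta^i$ and
$D_3\beta^i=\eta^{ij}\rho^j$. The only double contraction is the one with
$\gamma M\rho$. It is proportional to
$\eta^{ij}(z)\,(\gamma^2\delta^{ij}-\gamma^i\gamma^j)(w)$ and vanishes. With
$\gamma\theta=\theta\theta=0$ we find
\begin{align}
D_3\Lambda&=-\gamma I\theta+q\,\theta\del\gamma,\qquad D_3^2\Lambda=0,\non\\
D_3Y&=-\gamma(J+I-\Psi)\theta+\gamma^2(2\eta^a\Psi^a-\beta\theta)
 +2(N-1)\theta\del\gamma,\non\\
D_3^2Y&=-3\gamma^2\,\theta\eta\rho,\qquad D_3V=-\gamma^2\,\theta\eta\rho,\qquad
D_3(\theta\eta\rho)=-\theta\eta\theta .
\end{align}
Therefore $e^{D_3}(j+\Lambda-Y+V)$ is, up to total derivatives, the sum of
$j+\Lambda$ and of
\begin{align}
D_3\Lambda-\hf D_3Y+V&=t\,\theta\del\gamma+\hf\gamma(J-J_l)\theta
 +\hf\gamma^2\eta^a(J-J_l)^a,\non\\
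-\tfrac13D_3^2Y+D_3V&=0,\non\\
-\tfrac18D_3^3Y+\hf D_3^2V&=\tfrac18\gamma^2\,\theta\eta\theta .
\end{align}
The terms $\gamma^2b$ and $(\gamma^2)^2\Phi$ are left unchanged by $D_2$ and
$D_3$.

In matrix notation, $\theta\eta\theta=-\gamma\eta^3\gamma$ and
$\Phi=-\frac13\tr\eta^3$. Collecting all terms, we arrive at the following charge
of the current $\sigma(\cG^+)$:
\begin{align}
Q=\oint\frac{dz}{2\pi i}\Big\{&\,cT'+c\,\del c\,b+\frac1{2t}\Big[
\gamma(G+G_l)+\xi^a(J+J_l+M)^a-\hf f^{abc}\xi^a\xi^b\eta^c\non\\
&-\hf\gamma^2b+t\,\gamma\eta\,\del\gamma
-\hf\gamma(J-J_l)\eta\gamma+\tfrac14\gamma^2\tr\big((J-J_l)\eta\big)\non\\
&-\tfrac18\gamma^2\,\gamma\eta^3\gamma+\tfrac1{24}(\gamma^2)^2\tr\eta^3
\Big]\Big\}.\label{Q}
\end{align}
This is the BRST operator of the non-critical $SO(N)$ string. Its terms linear in
the ghosts impose the constraints $T+T_l$, $G^i+G^i_l$ and $J^{ij}+J_l^{ij}$. It
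is $SO(N)$ invariant, and contains $p,\rho,I$ only through $T_l,G_l,J_l$. It is
nilpotent, since $\sigma(\cG^+)$ has a regular product with itself.

The hidden symmetry algebra of the string is $\sigma({\cal H})$. It contains the
reduction of $osp(N+2|2)$, the improved BRST current (\ref{cdep}), the anti-ghost
$b$, the total stress tensor and the improved ghost current $U$. The other
anti-ghosts occur in it in a dressed form: $\sigma(\eta^a)$ and
$\sigma(\beta^i-\eta^{ij}\rho^j)$ differ from $\eta^a$ and $\beta^i$ by terms at
least cubic in the ghosts. The $so(N)$ currents that the reduction does not
bosonize were seen as a difficulty in \cite{blls}. They are simply the matter
currents $J^{ij}$, and need not be bosonized.

Let us compare with the known cases. For $N\le2$ the terms with $J-J_l$ cancel,
and for $N\le3$ the seven-ghost terms cancel. For $N=1$ we have $t=-1-2\kappa$
and $\frac23C_1=5+2(t+1/t)$, and for $N=2$ we have $3\hat c=C_2-3$. Both
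relations agree with \cite{blls}. Finally, at $t=N-3\neq0$ one has $S=C_N=0$, and
the matter currents may be set to zero. The Liouville currents then have the
critical level $6-2N$, and (\ref{Q}) takes the form of the critical operator of
\cite{ssn}. So the critical $SO(N)$ strings with $N\geq4$ studied in \cite{klps}
also have the hidden $N=2$ algebra (\ref{N2}).

\section{A Note on $osp(N+2|2n+2)$}

Let the index $i$ run over a superspace $\mathbb C^{N|2n}$ with an
orthosymplectic metric. Then (\ref{KB}), read with the sign rule and with $N$
replaced by $N-2n$, is the superconformal algebra with $osp(N|2n)$ currents. It
is the reduction of $osp(N|2n+2)$ with respect to a long root of $sp(2n+2)$, and
is again freely generated \cite{kw}.

All our results hold in this setting, with the same replacement. The operator
products were computed by contracting indices with the metric, and $N$ entered
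only as $\delta^{ii}$. We never divided by a function of $N$, nor decomposed a
tensor product into irreducible parts. Sums over $a$ become sums over dual bases
for the non-degenerate form $\hf\,{\rm str}(xy)$. The counting arguments used only
weights, ghost numbers and the fact that $c$ is a fermion, and the Jacobian of
section 2 is still generically invertible. Lastly, $osp(N|2n)$ has a root
decomposition whose zero weight space is the Cartan sub-algebra, which is all
that was needed for $r$ and $w$.

Hence the reduction of $osp(N+2|2n+2)$ gives the hidden algebra and the BRST
operator (\ref{Q}) of the non-critical string with $osp(N|2n)$ gauge currents.
This covers the entire orthosymplectic series of \cite{rss}. For $N=0$ it
includes the strings based on the bosonic $sp(2n)$ quasi-superconformal algebras.

\section{Conclusions}

We have shown that the relation between superstrings and Hamiltonian reduction
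found in \cite{blls} holds for any number of supersymmetries, exactly in the
level. It does not require the reduced algebra to be linearized. It also explains
the non-linear terms of the BRST operator. They are produced by a similarity
transformation from the sum of two simpler charges, the supercharge of a
Kazama--Suzuki type coset of $\W_{N+2}(t)$ and the differential of the
$so(N)/so(N)$ model. We expect this splitting to be useful for determining the
physical spectrum.

We have not treated the critical level $t=0$, the linear series of \cite{rss}, or
embeddings of $s\ell(2|1)$ with non-zero $U(1)$ charges. Our method uses the fact
that the currents generate all supercurrents from $\Gh^-$, so the presence of
higher spin generators will require a further idea.

\appendix
\section{Conventions for the $SO(N)$ Superconformal Algebra}

We write $X_{(n)}Y$ for the coefficient of $(z-w)^{-n-1}$ in $X(z)Y(w)$, and
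\begin{equation}
\br XY=\sum_{n\ge0}\frac{\lambda^n}{n!}X_{(n)}Y,\qquad X\circ Y=X_{(-1)}Y .
\end{equation}
Juxtaposition means Wick ordering of the free fields, also when an abbreviation
such as $\Gh^-$ or $M^{ij}$ is substituted. Contracted vector indices are
omitted, as in $\gamma\beta=\gamma^i\beta^i$ and
$\gamma J\rho=\gamma^iJ^{ij}\rho^j$. The free fields obey
\begin{equation}
\br bc=1,\quad\br{\beta^i}{\gamma^j}=\br{\rho^i}{\rho^j}=\delta^{ij},\quad
\br{\eta^a}{\xi^b}=\delta^{ab},\quad\br pp=t\lambda .
\end{equation}
For a field in the adjoint representation, the component $ij$ belongs to the
matrix $e_{ij}-e_{ji}$. The component $a$ refers to an orthonormal basis for
$\hf\tr(xy)$, with structure constants $f^{abc}$. Thus
$\eta^aJ^a=\hf\eta^{ij}J^{ji}$.

The algebra $\W_N(t)$ \cite{kb} has a stress tensor $T$ with central charge
$C_N=S(6S+N^2-10)/2t$, and primary fields $G^i$ and $J^{ij}$ of spin $3/2$ and
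$1$. With $S=t-N+3$ and $m=2t-N+2$, their brackets are
\begin{align}
\br{J^{ij}}{J^{kl}}&=\delta^{jk}J^{il}-\delta^{ik}J^{jl}-\delta^{jl}J^{ik}
 +\delta^{il}J^{jk}+S\lambda(\delta^{jk}\delta^{il}-\delta^{ik}\delta^{jl}),
 \non\\
\br{J^{ij}}{G^k}&=\delta^{jk}G^i-\delta^{ik}G^j,\non\\
\br{G^i}{G^j}&=\delta^{ij}\big(2tT-\hf\tr J^2+\hf Sm\lambda^2\big)
 +m(\lambda+\hf\del)J^{ij}+(J^2)^{ij}.\label{KB}
\end{align}
Here $(J^2)^{ij}=\hf(J^{ik}\circ J^{kj}+J^{jk}\circ J^{ki})$, and $G^i$ is
$\sqrt t$ times the usual supercurrent. This algebra is the quantum Hamiltonian
reduction of $osp(N|2)$ at level $k$ with respect to $sp(2)$, where $t=N-4-2k$.
The ordered monomials in the generators and their derivatives form a basis of it
\cite{kw}.

For the Liouville system we use the realization of \cite{mat}. If $I^{ij}$ are
$so(N)$ currents at level $-q$, with $q=t+N-2$, and
\begin{gather}
J_l^{ij}=I^{ij}+\rho^i\rho^j,\qquad G_l^i=p\rho^i+I^{ij}\rho^j+q\,\del\rho^i,
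\non\\
T_l=\tfrac1{2t}(p^2+q\,\del p)+\hf\del\rho\,\rho-\tfrac1{4t}\tr I^2,\label{Liou}
\end{gather}
then $T_l$, $\sqrt{-1}\,G_l^i$ and $J_l^{ij}$ obey the algebra $\W_N(-t)$.

\end{document}
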